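\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lap}{\lessapprox}

\begin{document}
\title{Vinogradov's Theorem with Fouvry-Iwaniec Primes from Thin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grimmelt proved that every large $x\equiv 3(4)$ is a sum of three primes $k_j^2+l_j^2$ with $l_j$ prime. We prove that $l_1$ and $l_2$ can be fixed in advance, with at most $x^{1-\delta}$ exceptional pairs, while $l_3$ is confined to any set of $x^{1/2-\delta}$ integers that is compatible with the local conditions. We also prove that all but $O(x^{1-\delta})$ integers $n\equiv 2(4)$ up to $x$ are sums of two Fouvry-Iwaniec primes. The proofs rest on a power saving approximation of the Gaussian primes along horizontal lines and on an average over real and $p$-adic rotations.
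\end{abstract}

\section{Introduction}
This paper is about sums of primes $k^2+l^2$ in which the coordinate $l$ is restricted. When $l$ is itself prime these are the Fouvry-Iwaniec primes, first counted in \cite{FI}. Grimmelt \cite{Gri} proved the analogue of Vinogradov's three primes theorem for them: for $t=3$ and every large $n\equiv 3(4)$ the problem
\begin{align}\label{problem}
n=\sum_{j=1}^t(k_j^2+l_j^2),\qquad k_j^2+l_j^2\text{ prime for all }j,
\end{align}
has a solution with $l_1,l_2,l_3$ prime. His proof applies a sieve to the $l_j$, which therefore have to run freely over the primes. Much more is known about a single summand. Fouvry and Iwaniec allow $l$ to lie in any set of density $(\log x)^{-A}$, and Merikoski \cite{Me} in any set of density $x^{-\delta}$. We bring the additive problem to this level of generality, and find that two of the three coordinates can usually even be prescribed.

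\begin{theorem}\label{ternary}
There is an absolute $\delta>0$ with the following property. Let $x\equiv 3(4)$ be sufficiently large, and let $\cB$ be any set of primes up to $\sqrt{x}/2$ with at least $x^{1/2-\delta}$ elements in each reduced class modulo $80$. Then for all but at most $x^{1-\delta}$ pairs of primes $l_1,l_2\leq\sqrt{x}/2$ we can write $x$ as a sum of three primes
\[
x=(k_1^2+l_1^2)+(k_2^2+l_2^2)+(k_3^2+l_3^2),\qquad l_3\in\cB.
\]
\end{theorem}
There are $\gg x(\log x)^{-2}$ pairs, so this contains Grimmelt's theorem. Two of the summands now come from sequences with only $O(\sqrt x)$ terms up to $x$. After decreasing $\delta$ one can also take all three $l_j$ in $\cB$. Some congruence hypothesis is necessary: if all $l_j\equiv\pm1(5)$, then no $x\equiv2(5)$ is represented.

Our second result carries the theorem of Montgomery and Vaughan \cite{MV} over to the Fouvry-Iwaniec primes. It also implies the theorem of \cite{Gri}.
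\begin{theorem}\label{binary}
There is an absolute $\delta>0$ such that all but $O(x^{1-\delta})$ positive integers $n\leq x$ with $n\equiv2(4)$ are sums of two Fouvry-Iwaniec primes.
\end{theorem}

The primality of the $l_j$ matters only for the local conditions. Call $(l_1,\dots,l_t)\in\N^t$ \emph{admissible for $n$} if $\sum l_j^2<n$ and, for every prime $p$, the equation $n=\sum(k_j^2+l_j^2)$ has a solution in $\Z_p$ with no summand divisible by $p$.
\begin{theorem}\label{general}
There is an absolute $\delta>0$ such that the following holds for all large integers $x$.
\begin{enumerate}
\item Let $\cE\subset\N^2$ and $\cB\subset\N$ be arbitrary. If $\cE\times\cB$ contains at least $x^{3/2-\delta}$ triples admissible for $x$, then \eqref{problem} with $t=3$, $n=x$ has a solution with $(l_1,l_2)\in\cE$ and $l_3\in\cB$.
\item Let $\cB_1,\cB_2\subset\N$ be arbitrary, and consider the $n\leq x$ for which $\cB_1\times\cB_2$ contains at least $x^{1-\delta}$ admissible pairs. For all but at most $x^{1-\delta}$ of them, \eqref{problem} with $t=2$ has a solution with $l_j\in\cB_j$.
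\end{enumerate}
\end{theorem}
We do not compute $\delta$. The natural conjecture beyond the first part is that almost every admissible triple occurs. We do not prove this, as our argument needs an average over one of the three coordinates.

Let $\Lambda$ be the von Mangoldt function of $\Z[i]$. The Circle Method leads to the sums
\begin{align}\label{expsum}
\sum_{|z|^2\leq x}\Lambda(z)\beta(\Im z)e(\theta|z|^2),
\end{align}
where $\beta$ is now an arbitrary bounded sequence. Minor arc bounds for \eqref{expsum} were not available in \cite{Gri}, where transference is used to avoid them. We prove such bounds with a power saving. As in \cite{FI,Gri} we factor $z$ in $\Z[i]$, and we then average over shifts that leave the factors $\beta$ unchanged.

On the major arcs a thin set can feel zeros of Hecke $L$-functions close to the line $\Re s=1$. Indeed, if $\cB$ consists of the multiples of an integer, Theorem \ref{general} contains a statement of Linnik type. We therefore build these zeros into an approximant $\Lambda^\sharp$. This idea is used for Gaussian primes in \cite{Me}. The shape of our approximant follows Green \cite{Gre}, and the sum over zeros is bounded by the method of Gallagher \cite{Ga}.

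The function $\Lambda^\sharp$ changes sign, so a lower bound for the resulting count is not immediate. We show that the count hardly changes when $(k_1,\dots,k_t)$ is rotated independently at the real place and at every prime. After averaging over these rotations we can complete the singular series. The main term is then nonnegative for each choice of the $l_j$, so nothing has to be known about the sets they lie in.

We mention some related work that is not used here. Green and Sawhney \cite{GS} count primes $p^2+4q^2$, and Achenjang and Woo \cite{AW} extend this to several linear forms. Like \cite{GS}, we control Type I and II sums by a norm of the coordinate weight. Primes on individual quadratic polynomials are the subject of \cite{GMPP}. A power saving exceptional set for almost twin primes is obtained in \cite{GT}.

\subsection{Outline and Notation}
Throughout, $x$ is a large integer and
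\[
X=\sqrt{x},\qquad R=x^{\eta},\qquad W=\prod_{p\leq R}p,\qquad \cA=\{\zeta\in\mathbb{C}:x/R<|\zeta|^2\leq x\},
\]
where $\eta>0$ is a sufficiently small absolute constant. The letters $c,C$ denote positive absolute constants that are independent of $\eta$ and may change between occurrences. We write $A\lap B$ if $A\ll_\epsilon x^\epsilon B$ for every $\epsilon>0$. The nontrivial character modulo $4$ is $\chi$, and $\hat f(\theta)=\sum_n f(n)e(\theta n)$. We use freely that the number $r_t(m)$ of representations of $m\ll x$ by $t$ squares is $\lap X^{t-2}$ for $2\leq t\leq6$.

Let $t\in\{2,3\}$. For $(k,l)\in\Z^t\times\N^t$ we put $z_j=k_j+il_j$ and $n=|k|^2+|l|^2$. Given $\cE\subset\N^2$ and $\cB\subset\N$, let
\[
\Omega=\begin{cases}
\{(k,l): n=x,\ (l_1,l_2)\in\cE,\ l_3\in\cB\}&\text{if }t=3,\\
\{(k,l): n\leq x,\ (n,l_1)\in\cE,\ l_2\in\cB\}&\text{if }t=2.
\end{cases}
\]
Let $O_t$ be the orthogonal group of the form $|k|^2$. We call $(k,l)$ \emph{unobstructed} if for every prime $p$ there is $g\in O_t(\Z_p)$ such that $p\nmid(gk)_j^2+l_j^2$ for all $j$. The three theorems above are consequences of the following one.
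\begin{theorem}\label{MT}
There is an absolute $\delta_0>0$ such that the following holds for large $x$, uniformly in $\cE$ and $\cB$. If $\Omega$ has $N\geq x^{2-\delta_0}$ unobstructed elements, then it has $\gg_\epsilon Nx^{-\epsilon}$ elements for which all $|z_j|^2$ are prime.
\end{theorem}
Its main ingredient is the next estimate, in which $\Lambda^\flat=\Lambda-\Lambda^\sharp$ with $\Lambda^\sharp$ as in \eqref{sharp}.
\begin{prop}\label{approx}
Uniformly in $\theta\in\mathbb{R}$ we have
\[
\sum_{l}\Bigl|\sum_{k:\ k+il\in\cA}\Lambda^\flat(k+il)e(\theta(k^2+l^2))\Bigr|^2\ll X^3R^{-c}.
\]
\end{prop}
Section \ref{s2} collects preliminary results. In Section \ref{s3} we construct $\Lambda^\sharp$ and reduce to Type I and II sums. These are estimated on the major arcs in Section \ref{s4} and on the minor arcs in Section \ref{s5}, which ends with the proof of Proposition \ref{approx}. Section \ref{s6} contains the rotation argument and the proof of Theorem \ref{MT}. The other theorems are deduced in Section \ref{s7}.

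\section{Preliminary Results}\label{s2}
\subsection{Exponential Sums}
For $Y\geq1$ and an integer $H\geq1$ define
\[
\h_Y(\theta)=\min_{q\geq1}\bigl(q+Y\|q\theta\|\bigr),\qquad M_H(\alpha)=\frac1H\sum_{|h|<H}\min\Bigl\{1,\frac{1}{H\|h\alpha\|}\Bigr\}.
\]
We abbreviate $\h=\h_x$, so the major arcs are the $\theta$ with $\h(\theta)$ small.
\begin{lemma}
For $1\leq J,H\leq x^C$ we have
\begin{align}
\frac1J\sum_{1\leq j\leq J}\min\Bigl\{1,\frac1{H\|j\theta\|}\Bigr\}&\lap\frac1{\h_{JH}(\theta)}+\frac1H,\label{min1}\\
\frac1J\sum_{1\leq j\leq J}M_H(j\theta)&\lap\frac1{\h_{JH^2}(\theta)}+\frac1H.\label{min2}
\end{align}
\end{lemma}
\begin{proof}
Let $Y=JH$ and $P=\h_Y(\theta)$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq 2Y/P$ and $|q\theta-a|\leq P/(2Y)$, and then $q\geq P/2$. By \cite[Lemma 2.2]{Va} the left side of \eqref{min1} is $\lap 1/q+1/H+q/Y$. This proves \eqref{min1}, and \eqref{min2} follows by the divisor bound.
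\end{proof}
Let $I\subset[1,H]$ be an interval, $\mathcal K\subset[1,H]^2$ convex, and $|A_h|,|B_h|\leq1$. Cauchy's inequality and the geometric series give
\begin{align}\label{weyl}
\sum_{h\in I}e(\alpha h^2+\alpha'h)\ll HM_H(2\alpha)^{1/2},\qquad
\sum_{(h,h')\in\mathcal K}A_hB_{h'}e(\alpha hh')\ll H^2M_H(\alpha)^{1/2}.
\end{align}

We call a function on $\Z^r$ \emph{$K$-regular} if it has the form $\Phi(k)=\Phi_0(k)\Phi_\infty(k/X)$, where both factors are bounded by $1$, $\Phi_0$ is periodic modulo an integer at most $K$, and $\Phi_\infty$ is $K$-Lipschitz.
\begin{lemma}\label{regular}
Let $t\in\{2,3\}$, let $\Phi$ be $K$-regular on $\Z^t$, and put $T_\Phi(\theta)=\sum_{|k|\leq X}\Phi(k)e(\theta|k|^2)$. Then
\[
T_\Phi(\theta)\lap K^2X^t\bigl(\h(\theta)^{-1/2}+X^{-1/2}\bigr).
\]
If $\theta=a/q+\alpha$ with $q+qx|\alpha|\leq P$, then, with $\E$ denoting the mean over a period,
\[
T_\Phi(\theta)=\E\bigl[\Phi_0(k)e(a|k|^2/q)\bigr]\int_{|k|\leq X}\Phi_\infty(k/X)e(\alpha|k|^2)\,dk+O\bigl((KP)^CX^{t-1}\bigr).
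\]
\end{lemma}
\begin{proof}
For the first claim fix $k_2,\dots,k_t$, expand $\Phi_0$ into at most $K$ linear phases in $k_1$, remove $\Phi_\infty$ by partial summation, and use \eqref{weyl} and \eqref{min2}. For the second, compare the sum over each residue class with the integral.
\end{proof}

\subsection{Zeros of Hecke $L$-functions}
The letter $\psi$ denotes a primitive character modulo an ideal of $\Z[i]$, and $q_\psi$ is the least positive integer in that ideal. If $\omega\in\Z$ and $\psi(i)i^\omega=1$, then $\psi(z)(z/|z|)^\omega$ is a Hecke character. Let $\mathcal Z$ be the multiset of triples $(\psi,\omega,\rho)$ in which $q_\psi\leq R$, $|\omega|\leq R$, and $\rho$ is a zero of the associated $L$-function with $\Re\rho\geq1/2$ and $|\Im\rho|\leq R$.
\begin{lemma}\label{zeros}
There are absolute constants $0<c_1<1<C_1$ with the following properties. At most one element of $\mathcal Z$ has $\Re\rho>1-c_1/\log R$, and its zero $\rho_1$ is real. Put $\kappa=(1-\rho_1)\log R$ if it exists and $\kappa=1$ otherwise. Then $\kappa\gg_\epsilon R^{-\epsilon}$, and for $1/2\leq\sigma\leq1$ the number of other elements with $\Re\rho\geq\sigma$ is $\ll\kappa R^{C_1(1-\sigma)}$.
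\end{lemma}
\begin{proof}
These are the Landau-Page theorem, Siegel's theorem, and the log-free density estimate with the Deuring-Heilbronn factor for $\mathbb{Q}(i)$. See \cite[Section 2]{Me}, and \cite{BTZ} for general families. The model for the last estimate is \cite[Th\'eor\`eme 14]{Bo}.
\end{proof}
By partial summation the non-exceptional elements contribute $\ll\kappa e^{-c/\eta}$ to the sum below, while $X^{\rho_1-1}\leq e^{-\kappa}\leq1-\kappa/2$. As $\eta$ is small, we obtain
\begin{align}\label{gallagher}
\sum_{(\psi,\omega,\rho)\in\mathcal Z}X^{\Re\rho-1}\leq1-\kappa/4.
\end{align}

\subsection{Orbits modulo $p$}
\begin{lemma}\label{orbit}
Let $t\in\{2,3\}$, $p$ be odd, $l\in\Z^t$, and $k\in\Z_p^t$ with $k\not\equiv0(p)$. For Haar random $g\in O_t(\Z_p)$, the reduction of $gk$ is uniformly distributed on the nonzero $k'\in\mathbb{F}_p^t$ with $|k'|^2\equiv|k|^2$. The probability that $p$ divides some $(gk)_j^2+l_j^2$ is $O(1/p)$. It is less than $1$ if $t=3$, $p\geq7$, and if $t=2$, $p\geq11$.
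\end{lemma}
\begin{proof}
The group $O_t(\mathbb{F}_p)$ is generated by reflections, which lift to $\Z_p$. So the first claim is Witt's theorem. For each $j$ at most two values of $k_j'$ are bad. If $t=2$, the orbit has at least $p-1$ points and at most $8$ are bad. If $t=3$, it has at least $p^2-p$ points. At most $3(p+1)$ of them are bad when $p\equiv3(4)$, and at most $6(2p-1)$ when $p\equiv1(4)$.
\end{proof}
For $p=2$ we only need the following remark. The number of odd coordinates of $k$ is determined by $|k|^2$ modulo $4$, so two vectors of equal norm agree modulo $2$ after a permutation.

\section{The Approximant}\label{s3}
\subsection{Construction}
For $z\in\Z[i]$ put
\[
\nu_p(z)=\frac{1_{p\nmid|z|^2}}{(1-1/p)(1-\chi(p)/p)},\qquad\lambda_p=\nu_p-1,\qquad\nu_q=\prod_{p|q}\nu_p,\qquad\lambda_d=\prod_{p|d}\lambda_p.
\]
Then $\lambda_p$ has mean zero, $|\lambda_p|\leq1$, and $\lambda_p(z)\ll1/p$ unless $p$ divides $|z|^2$. For $q_\psi\leq R$ and $\zeta\in\cA$ define
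\begin{align*}
\phi_\psi(z)&=\overline\psi(z)\nu_{q_\psi}(z)\sum_{\substack{d|W\\(d,q_\psi)=1}}e^{-d/R}\lambda_d(z),&
w_\psi(\zeta)&=1_{\psi=1}-\sum_{\substack{\omega,\rho\\(\psi,\omega,\rho)\in\mathcal Z}}\Bigl(\frac{\zeta}{|\zeta|}\Bigr)^{-\omega}|\zeta|^{2\rho-2}.
\end{align*}
Periodic functions of $z$ extend to the profinite completion $\hat\Z[i]$. On $\hat\Z[i]\times\cA$ we set
\begin{align}\label{sharp}
\Lambda^\sharp(z,\zeta)=\frac4\pi\sum_{q_\psi\leq R}\phi_\psi(z)w_\psi(\zeta),\qquad w(z,\zeta)=\sum_{q_\psi\leq R}\overline\psi(z)w_\psi(\zeta).
\end{align}
The approximant is $\Lambda^\sharp(z)=\Lambda^\sharp(z,z)$.

The function $w$ is real, by the symmetry $(\psi,\omega,\rho)\mapsto(\overline\psi,-\omega,\overline\rho)$. Since $|\zeta|^2\geq X$ on $\cA$, the bound \eqref{gallagher} gives
\begin{align}\label{wpos}
\sum_\psi|w_\psi(\zeta)|\leq2,\qquad w(z,\zeta)\geq\kappa/4.
\end{align}
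We also have
\begin{align}\label{phibound}
|\phi_\psi(z)|\leq\prod_{p\leq R}(1+|\lambda_p(z)|).
\end{align}
Hence $\phi_\psi(z)\lap1$ for Gaussian integers with $0<|z|\leq X$, and $\Lambda^\sharp\lap1$ on $\cA$.

On $\cA$, each choice of $\psi,\omega,\rho,d$ contributes to $\Lambda^\sharp$ a $dR^C$-regular function with a coefficient $O(Re^{-d/R})$. Moreover $|\mathcal Z|\ll R^C$ and $\sum_dd^Ce^{-d/R}\ll R^{C+1}$. So a linear estimate for $K$-regular functions that loses a power of $K$ applies to $\Lambda^\sharp$ with the loss of a power of $R$. We call this \emph{expanding into regular functions}.

\subsection{The Approximant in arithmetic progressions}
\begin{lemma}\label{AP}
Let $\phi$ be periodic modulo $q\leq R$ with $|\phi|\leq1$. Let $F$ be smooth and supported in $\cA$, and suppose that its derivatives of order $A\geq0$ in the variables $\log|\zeta|$ and $\arg\zeta$ are $O_A(R^{A/2})$. Then
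\[
\sum_z\Lambda^\flat(z)\phi(z)F(z)\lap xq/R.
\]
\end{lemma}
\begin{proof}
Let $c_\psi=\E[\phi\overline\psi\nu_{qq_\psi}]$. This vanishes unless $q_\psi|q$, and $\phi(z)=\sum c_\psi\psi(z)$ for $z$ coprime to $q$. Expand $F$ into a Fourier series in $\arg\zeta$ and apply the explicit formula to each Hecke character. A zero $\rho$ belonging to $(\psi,\omega)$ contributes
\[
-\frac4\pi\int F(\zeta)(\zeta/|\zeta|)^{-\omega}|\zeta|^{2\rho-2}\,d\zeta
\]
to $\sum\Lambda\psi F$, where $d\zeta$ is area. Terms with $|\omega|>R$ or $|\Im\rho|>R$ are negligible by repeated integration by parts, and those with $\Re\rho<1/2$ give $O(XR^C)$. Thus
\[
\sum_z\Lambda(z)\phi(z)F(z)=\frac4\pi\sum_\psi c_\psi\int Fw_\psi+O(XR^C).
\]
Expanding into regular functions and using Lemma \ref{regular} with $\theta=0$, we get the same formula for $\Lambda^\sharp$ with $\E[\phi\phi_\psi]$ in place of $c_\psi$. Only $d|q$ contribute to this mean. For these $d$ we have $e^{-d/R}=1+O(q/R)$, and the sum of $\nu_{q_\psi}\lambda_d$ over them is $\nu_{qq_\psi}$. Hence $\E[\phi\phi_\psi]-c_\psi\lap q/R$, and \eqref{wpos} completes the proof.
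\end{proof}

\subsection{Combinatorial Decomposition}
From now on $\beta$ is a function on $\Z\cap[-X,X]$, extended by zero, with $|\beta|\leq1$. For $y\leq x$ and coefficients bounded by $1$ we consider the sums over Gaussian integers
\begin{align}\label{Sdef}
S=\sum_{V\leq|v|<2V}\ \sum_{|uv|^2\leq y}a_ub_v\,\beta(\Im uv)e(\theta|uv|^2),
\end{align}
and we write $U=X/V$. The sum is of \emph{Type I} if all $a_u=1$ and $1\leq V\leq X^{7/10}$. It is of \emph{Type II} if $X^{1/10}\leq V\leq X^{2/5}$.
\begin{lemma}\label{decomp}
With the supremum taken over all Type I and II sums for the given $\beta$ and $\theta$, we have
\[
\sum_{z\in\cA}\Lambda^\flat(z)\beta(\Im z)e(\theta|z|^2)\lap\sup|S|+x/R.
\]
\end{lemma}
\begin{proof}
For $\Lambda$ we use Vaughan's identity on ideals,
\[
\Lambda=\Lambda_{\leq}+\mu_{\leq}*\log-\mu_{\leq}*\Lambda_{\leq}*1+\mu_>*1*\Lambda_>,
\]
where $\mu$ is split at norm $x^{3/5}$ and $\Lambda$ at norm $x^{1/10}$. The first term vanishes on $\cA$. The next two give Type I sums, after partial summation in $y$ for the logarithm. In the last term the argument of $\Lambda_>$ has norm between $x^{1/10}$ and $x^{2/5}$, which gives Type II sums.

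For $\Lambda^\sharp$ it suffices, by \eqref{gallagher} and partial summation, to treat
\[
f(z)=\phi_\psi(z)(z/|z|)^{-\omega}|z|^{2i\gamma},\qquad|\omega|,|\gamma|\leq R,
\]
on annuli $x/R<|z|^2\leq y$. We create a bilinear structure by a Tur\'an-Kubilius argument, as in \cite{Ka}. Let $\Pi$ be the set of $v$ with $X^{1/10}\leq|v|<2X^{1/10}$ and $|v|^2$ prime, and put
\[
\tau_\Pi(z)=\frac1{|\Pi|}\sum_{v\in\Pi,\ v|z}|v|^2.
\]
For $v\in\Pi$ we have $f(uv)=f(u)\overline\psi(v)(v/|v|)^{-\omega}|v|^{2i\gamma}$. So $f\tau_\Pi$ gives a Type II sum, up to a factor $\lap1$.

It remains to treat $f(\tau_\Pi-1)$. If $|v|^2=p$ and $r\in\Z$ satisfies $r\equiv i\ (v)$, then
\[
p1_{v|k+il}-1=\sum_{0<a<p}e(a(k+rl)/p).
\]
Cauchy's inequality and the large sieve therefore give, for $|A_k|,|B_l|\leq1$,
\[
\sum_{|k|,|l|\leq X}A_kB_l(\tau_\Pi(k+il)-1)\ll\frac{(X+X^{2/5})X}{|\Pi|}\lap X^{9/5}.
\]
The factor $\beta(l)e(\theta k^2)e(\theta l^2)$ is of this shape. To insert a $K$-regular function and the annulus, split into residue classes and into squares of side $X^{19/20}$. Freezing the regular function and discarding the squares on the boundary costs $\lap KX^{39/20}$, and there are $O(K^2X^{1/10})$ pieces. Expanding $f$ into regular functions, we get the bound $R^CX^{39/20}\ll x/R$.
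\end{proof}

We record that, by Cauchy's inequality, a Type II sum satisfies
\begin{align}\label{cauchy}
|S|^2\ll U^2\sum_{v,v'}\Bigl|\sum_{u\in\mathcal D}\beta(\Im uv)\overline\beta(\Im uv')e\bigl(\theta(|v|^2-|v'|^2)|u|^2\bigr)\Bigr|,
\end{align}
where $\mathcal D=\mathcal D(v,v')$ is a disc about $0$ of radius at most $U$.

\section{The Major Arcs}\label{s4}
On the major arcs, Type I and II sums are small unless $\hat\beta$ is large at some major arc frequency.
\begin{lemma}\label{major}
Let $2\leq Q\leq X^{1/20}$ and $\h(\theta)\leq Q$. Suppose that $|\hat\beta(\xi)|\leq XQ^{-4}$ whenever $\h_X(\xi)\leq Q^3$. Then every Type I or II sum satisfies $S\lap xQ^{-1/4}$.
\end{lemma}
\begin{proof}
Fix $q\leq Q$ with $\|q\theta\|\leq Q/x$. For an integer $H\geq Q$ put $\beta_j(l)=H^{-1}\sum_{h\leq H}\beta(l+qjh)$. We claim that if $JH\asymp X/Q^2$, then
\begin{align}\label{shift}
\sum_{0<|j|\leq J}\ \sum_{|l|\leq2X}|\beta_j(l)|\lap JXQ^{-1/2}.
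\end{align}
By Parseval's identity and \eqref{min1},
\[
\frac1J\sum_{0<|j|\leq J}\sum_l|\beta_j(l)|^2\lap\int_0^1|\hat\beta(\xi)|^2\Bigl(\frac1{\h_{JH}(q\xi)}+\frac1Q\Bigr)d\xi.
\]
The set where $\h_X(\xi)\leq Q^3$ has measure $O(Q^6/X)$ and contributes $O(XQ^{-2})$. Elsewhere $\h_{JH}(q\xi)\gg Q^{-2}\h_X(\xi)>Q$. So the integral is $O(X/Q)$, and \eqref{shift} follows by Cauchy's inequality.

Now replace $u$ by $u+qu'$ in \eqref{Sdef} or \eqref{cauchy}, where $|u'|\ll U/Q^2$. This changes the phase by $O(1/Q)$ and moves $O(U^2/Q)$ points across the boundary of the disc.

For a Type II sum take $u'=h\overline{v'}$, and average over $h\leq H=\lfloor X/(VQ)^2\rfloor$. As $\Im uv'$ is unchanged,
\[
|S|^2\ll\frac{x^2}Q+U^2\sum_{v,v'}\sum_{|u|\leq U}|\beta_{\Im v\overline{v'}}(\Im uv)|.
\]
There are $\lap V^2$ pairs with $\Im v\overline{v'}=0$, and they contribute $\lap x^2/V^2$. Fix $j\neq0$ and $l$, and count the triples with $\Im v\overline{v'}=j$ and $\Im uv=l$. The number $d=\gcd(\Re v,\Im v)$ divides $j$. Given $d$ there are $O(V^2/d^2)$ choices for $v$, then $O(d)$ for $v'$ and $O(dU/V)$ for $u$. So there are $\lap X$ triples, and \eqref{shift} with $J=4V^2$ gives $|S|^2\lap x^2Q^{-1/2}$.

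For a Type I sum we may pass to associates and assume $\Re v>0$. Take $u'=ih$, and average over $h\leq H=\lfloor U/Q^2\rfloor$. Then
\[
S\ll\frac xQ+\sum_v\sum_{|u|\leq U}|\beta_{\Re v}(\Im uv)|.
\]
The terms with $\Re u=0$ contribute $O(x/U)$. Given $j=\Re v$ and $l$, the equation $\Im v\,\Re u=l-j\Im u$ has $\lap U$ solutions with $\Re u\neq0$. Indeed, the divisor bound applies for all but at most one value of $\Im u$, and for that value $\Im v=0$. Now \eqref{shift} with $J=2V$ gives $S\lap xQ^{-1/2}$.
\end{proof}

\section{The Minor Arcs}\label{s5}
In this section nothing is assumed about $\hat\beta$.
\subsection{Type II Sums}
\begin{lemma}\label{T2}
Every Type II sum satisfies $S\lap x(\h(\theta)^{-1/4}+X^{-1/20})$.
\end{lemma}
\begin{proof}
Let $H=\lfloor U/V\rfloor\gg X^{1/5}$. In \eqref{cauchy} replace $u$ by $u+h\overline v+h'\overline{v'}$, and average over $h,h'\leq H$. The new $u$ has size $O(U)$, and for fixed $u$ the pair $(h,h')$ runs over a convex set. The first factor $\beta$ does not depend on $h$, and the second does not depend on $h'$. The only part of the phase involving both variables is $\theta jhh'$, where
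\[
j=2(|v|^2-|v'|^2)\Re(v\overline{v'}).
\]
So \eqref{weyl} gives $|S|^2\ll U^4\sum_{v,v'}M_H(j\theta)^{1/2}$.

We have $j\ll V^4$, and $j=0$ for $\lap V^2$ pairs. By the identity
\[
(v+iv')\overline{(v-iv')}=|v|^2-|v'|^2+2i\Re(v\overline{v'})
\]
and the divisor bounds in $\Z$ and $\Z[i]$, each $j\neq0$ arises from $\lap1$ pairs. Since $V^4H^2\asymp x$, Cauchy's inequality and \eqref{min2} yield
\[
|S|^4\lap x^4\bigl(\h(\theta)^{-1}+H^{-1}+V^{-2}\bigr).\qedhere
\]
\end{proof}

\subsection{Type I Sums and proof of Proposition \ref{approx}}
The norm of $v$ can exceed the length $X$ of the sum over $k$. We therefore sum over three-dimensional lattices.
\begin{lemma}\label{T1}
Every Type I sum satisfies $S\lap x(\h(\theta)^{-1/4}+X^{-1/80})$.
\end{lemma}
\begin{proof}
Write $uv=k+il$ and apply Cauchy's inequality to the sum over $l$. This gives
\[
|S|^2\ll X\sum_{v,v'}\Bigl|\sum_{(k,k',l)\in\Gamma\cap\mathcal K}e(\theta(k^2-k'^2))\Bigr|.
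\]
Here $\mathcal K\subset[-X,X]^3$ is convex, and $\Gamma=\Gamma_{v,v'}$ is the lattice defined by $v|k+il$ and $v'|k'+il$.

Let $\Gamma(Y)=\Gamma\cap[-Y,Y]^3$, and take $H=\lfloor X^{1/20}\rfloor$ and $Y=X/H$. Covering by cubes of side $Y$ shows $|\Gamma(2X)|\ll H^3|\Gamma(Y)|$. Translate the variable by $h(d,d',d'')$, and average over $h\leq H$ and $(d,d',d'')\in\Gamma(Y)$. By \eqref{weyl},
\[
|S|^2\ll XH^3\sum_{v,v'}\ \sum_{(d,d',d'')\in\Gamma(Y)}M_H\bigl(2(d^2-d'^2)\theta\bigr)^{1/2}.
\]
There are $\lap(V^2+Y)^2$ terms with $d''=0$. A vector with $d''\neq0$ belongs to $\Gamma_{v,v'}$ for $\lap1$ pairs $v,v'$. The difference $d^2-d'^2$ vanishes $O(Y)$ times and takes any other value $\lap1$ times. Since $Y^2H^2=x$, Cauchy's inequality and \eqref{min2} give
\[
|S|^2\lap x^2\Bigl(\frac{H^3V^4}{X^3}+Y^{-1/2}+H^{-1/2}+\h(\theta)^{-1/2}\Bigr).
\]
As $V\leq X^{7/10}$, the first term in the bracket is at most $X^{-1/20}$.
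\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $G(l)$ be the inner sum, and put $G_0=\max(X,\max_l|G(l)|)\lap X$ and $\beta=\overline G/G_0$. The quantity to be bounded is $G_0$ times the sum in Lemma \ref{decomp}. Let $Q=R^{1/20}$. If $\h(\theta)>Q$, we are done by Lemmas \ref{T2} and \ref{T1}.

Suppose that $\h(\theta)\leq Q$, and let $\h_X(\xi)\leq Q^3$. Then
\[
e(\theta|z|^2+\xi\Im z)=\phi(z)e(\alpha|z|^2+\alpha'\Im z),
\]
where $\phi$ has period at most $Q^4$, $|\alpha|\leq Q/x$ and $|\alpha'|\leq Q^3/X$. Smoothing the indicator function of $\cA$ at scale $R^{-1/2}$ in $\log|z|$ and applying Lemma \ref{AP}, we find $\hat G(\xi)\lap xR^{-1/2}$. Hence $\beta$ satisfies the hypothesis of Lemma \ref{major}, and that lemma finishes the proof.
\end{proof}

\section{Averaging over Rotations}\label{s6}
We now prove Theorem \ref{MT}. A given Gaussian integer occurs as $z_j$ in $\lap x$ elements of $\Omega$. Hence $|\Omega|\lap x^2$, and only $\lap x^2R^{-1/2}$ elements have some $l_j\leq XR^{-1/2}$. We remove these by shrinking $\cE$ and $\cB$. Then every $z_j$ lies in $\cA$, and this remains true after a real rotation of $k$.

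\subsection{Passing to the Approximant}
\begin{lemma}\label{replace}
We have $\sum_\Omega\prod_j\Lambda(z_j)=\sum_\Omega\prod_j\Lambda^\sharp(z_j)+O(x^2R^{-c})$.
\end{lemma}
\begin{proof}
We have to bound $\Sigma=\sum_\Omega\prod f_j(z_j)$, where each $f_j$ is the restriction of $\Lambda^\sharp$ or $\Lambda^\flat$ to $\cA$ and at least one is $\Lambda^\flat$. If $t=3$ we may transpose $\cE$, so we can assume that $f_1$ or $f_t$ is $\Lambda^\flat$. Put
\[
G_j(\theta,l)=\sum_kf_j(k+il)e(\theta(k^2+l^2)),\qquad F(\theta)=\sum_{l\in\cB}G_t(\theta,l).
\]
Sort the terms according to $l_1$ and $n'=|z_1|^2+|z_t|^2$. If $t=3$, then $n'$ leaves $\lap1$ choices for $z_2$. By Cauchy's inequality and Parseval's identity,
\[
\Sigma\lap\sum_{l\leq X}\sum_{n'\leq x}\Bigl|\int_0^1G_1(\theta,l)F(\theta)e(-n'\theta)\,d\theta\Bigr|\leq X^{3/2}\Bigl(\sum_{l\leq X}\int_0^1|G_1(\theta,l)F(\theta)|^2d\theta\Bigr)^{1/2}.
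\]
The divisor bound gives $\|F\|_2\lap X$ and $\|G_1(\cdot,l)\|_4^2\lap X$. If $f_1=\Lambda^\flat$, the last bracket is $\lap X^5R^{-c}$ by Proposition \ref{approx}. If $f_t=\Lambda^\flat$, that proposition gives $\|F\|_\infty\ll X^2R^{-c}$. The bracket is then at most
\[
\sum_{l\leq X}\|G_1(\cdot,l)\|_4^2\,\|F\|_\infty\|F\|_2\lap X^5R^{-c}.\qedhere
\]
\end{proof}

\subsection{Invariance}
Consider the compact group $O_t(\hat\Z)\times O_t(\mathbb{R})$, where $O_t(\hat\Z)=\prod_pO_t(\Z_p)$. We write $\E_g$ for the Haar average over its elements $g=(g_0,g_\infty)$, and set
\[
z_j^g=(g_0k)_j+il_j\in\hat\Z[i],\qquad\zeta_j^g=(g_\infty k)_j+il_j\in\cA.
\]
\begin{lemma}\label{invariance}
Uniformly in $g$ we have $\sum_\Omega\prod_j\Lambda^\sharp(z_j)=\sum_\Omega\prod_j\Lambda^\sharp(z_j^g,\zeta_j^g)+O(x^2/R)$.
\end{lemma}
\begin{proof}
For a $K$-regular function $\Phi(k,l)$ let $\Phi^g(k,l)=\Phi_0(g_0k,l)\Phi_\infty(g_\infty k/X,l/X)$. After expanding into regular functions it suffices to show
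\begin{align}\label{inv}
\sum_\Omega(\Phi^g-\Phi)\ll K^Cx^{2-c}.
\end{align}

Assume first that $\Phi$ does not depend on $l$. For $0\leq m\leq x$ put $D(m)=\sum_{|k|^2=m}(\Phi^g-\Phi)(k)$. The main term in Lemma \ref{regular} is the same for $\Phi^g$ and $\Phi$, because $g$ preserves $|k|^2$ and the measures. Using the second part of that lemma when $\h(\theta)$ is at most a small power of $X$, and the first part otherwise, we get $\|\hat D\|_\infty\ll K^CX^{t-c}$. Trivially $\|\hat D\|_2\lap X^{t-1}$.

Let $T(\theta)=\sum_{l\in\cB,\,l\leq X}e(\theta l^2)$, so that $\|T\|_4\lap X^{1/2}$. Each value of $n'=n-l_1^2-\dots-l_{t-1}^2\geq0$ comes from $\lap X^{3-t}$ relevant elements of $\cE$. Therefore
\[
\sum_\Omega(\Phi^g-\Phi)\lap X^{3-t}\sum_{n'\leq x}\Bigl|\sum_{l\in\cB}D(n'-l^2)\Bigr|\ll X^{4-t}\|\hat D\|_\infty^{1/2}\|\hat D\|_2^{1/2}\|T\|_4\ll K^Cx^{2-c}.
\]

For general $\Phi$, split each $l_j$ into residue classes and into intervals of length $X/J$. This divides $\Omega$ into $O((KJ)^3)$ sets of the same form. Freezing $l$ on each of them costs $\lap x^2K/J$ in total. Taking for $J$ a small power of $x$ proves \eqref{inv}.
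\end{proof}

\subsection{Completing the Singular Series}
Under the average over $g$ we can remove the truncation in $\phi_\psi$. When $t=2$ the series converges only conditionally, and we use zero-density estimates for real characters as in \cite{BPP}.
\begin{lemma}\label{complete}
We have
\[
\sum_\Omega\Bigl|\E_g\prod_j\Lambda^\sharp(z_j^g,\zeta_j^g)-\Bigl(\frac4\pi\Bigr)^t\E_g\prod_j\nu_W(z_j^g)w(z_j^g,\zeta_j^g)\Bigr|\ll x^2R^{-c}.
\]
\end{lemma}
\begin{proof}
\emph{Exceptional elements.} By \cite[Th\'eor\`eme 14]{Bo}, the primitive Dirichlet $L$-functions of conductor at most $T$ have in total $O(T^{C\sigma_0})$ zeros with $\Re s\geq1-\sigma_0$ and $|\Im s|\leq T$. So there is an absolute $\sigma_0\in(0,1/2)$ such that all but $O(x^{3/4})$ integers $1\leq a\leq x$ are \emph{good} in the following sense: $a$ is not a square, and neither of the functions $L(s,(\frac{\pm4a}{\cdot}))$ vanishes for $\Re s\geq1-\sigma_0$, $|\Im s|\leq x$. For good $a$, Perron's formula gives
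\[
\sum_{p\leq y}\Bigl(\frac{\pm4a}p\Bigr)p^{-i\gamma}\log p\ll y^{1-\sigma_0/2}(\log x)^2\qquad(y,|\gamma|\leq R).
\]
Put $\sigma=\sigma_0/20$. We treat the primes up to $(\log x)^{10/\sigma_0}$ trivially and the others by partial summation. This yields
\begin{align}\label{primesum}
\sum_{p\leq R}\Bigl(\frac{\pm4a}p\Bigr)p^{-1-s}\ll(\log x)^{1/2}\qquad(-\sigma\leq\Re s\leq0,\ |\Im s|\leq R).
\end{align}

Write $m=|k|^2$ and $k_*=\gcd(k_1,\dots,k_t)$. Call $(k,l)$ exceptional if $k=0$, or $k_*>R^{1/6}$, or $t=2$ and some $m+l_j^2$ is not good. There are $\lap x^2R^{-1/6}+x^{7/4}$ exceptional elements. By Lemma \ref{orbit},
\begin{align}\label{L1}
\E_g|\lambda_p(z_j^g)|\ll1/p\qquad(p\nmid2k_*).
\end{align}
Together with \eqref{wpos} and \eqref{phibound} this shows that each element of $\Omega$ contributes $\lap1$. For $k=0$ this is clear, since then $z_j^g=z_j$. We may therefore discard the exceptional elements. For the others it suffices, by \eqref{wpos}, to prove for all $\psi_j$ with $q_{\psi_j}\leq R$ that
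\begin{align}\label{tail}
\E_g\prod_j\phi_{\psi_j}(z_j^g)-\E_g\prod_j(\overline{\psi_j}\nu_W)(z_j^g)\lap R^{-\sigma/2}.
\end{align}

\emph{Euler products.} Put $\phi_{\psi,s}=\overline\psi\nu_{q_\psi}\prod_{p\leq R,\,p\nmid q_\psi}(1+\lambda_pp^{-s})$, so that $\phi_{\psi,0}=\overline\psi\nu_W$. By Mellin inversion,
\begin{align}\label{mellin}
\phi_\psi=\phi_{\psi,0}+\frac1{2\pi i}\int_{\Re s=-\sigma}\Gamma(s)R^s\phi_{\psi,s}\,ds.
\end{align}
Let each $s_j$ be $0$ or have real part $-\sigma$. The average $\E_g\prod_j\phi_{\psi_j,s_j}(z_j^g)$ factors as $\prod_{p\leq R}E_p$, and always $|E_p|\leq8p^{3\sigma}$. In particular the product is $O(e^{R/2})$. By the decay of $\Gamma$ we may thus assume $|\Im s_j|\leq R$.

Suppose that $p$ does not divide
\[
\Delta=2nm\prod_jq_{\psi_j}l_j(m+l_j^2).
\]
We count points on the orbit in Lemma \ref{orbit}. The probability that $p$ divides $(g_0k)_j^2+l_j^2$ is
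\[
\frac{(1+\chi(p))(p-\chi(p))}{p^2+O(p)}\quad\text{if }t=3,\qquad\frac{1+\chi(p)}{p-\chi(p)}\Bigl(1+\Bigl(\frac{m+l_j^2}p\Bigr)\Bigr)\quad\text{if }t=2.
\]
Two of these events occur together with probability $O(p^{-2})$ if $t=3$. If $t=2$ they never do, since $p\nmid n$. Hence
\[
E_p=1-1_{t=2}\sum_j(1+\chi(p))\Bigl(\frac{m+l_j^2}p\Bigr)p^{-1-s_j}+O(p^{3\sigma-2}).
\]
The integer $\Delta$ has $o(\log x)$ prime factors, and by \eqref{L1} those not dividing $k_*$ satisfy $E_p\ll1$. With \eqref{primesum} we conclude that $\prod_pE_p\lap k_*^{3\sigma}\leq R^{\sigma/2}$. Inserting \eqref{mellin} for each $j$ now gives \eqref{tail}, because every term other than the main one carries a factor $R^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Average Lemma \ref{invariance} over $g$ and combine it with Lemmas \ref{replace} and \ref{complete}. We obtain
\begin{align}\label{formula}
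\sum_\Omega\prod_j\Lambda(z_j)=\Bigl(\frac4\pi\Bigr)^t\sum_\Omega\E_g\prod_j\nu_W(z_j^g)w(z_j^g,\zeta_j^g)+O(x^2R^{-c}).
\end{align}
Let $P_p$ be the probability that $p$ divides none of the $(g_0k)_j^2+l_j^2$. By \eqref{wpos}, each average on the right is at least $(\kappa/4)^t\prod_{p\leq R}P_p\geq0$.

Suppose that $(k,l)$ is unobstructed. Then $P_p\geq p^{-3}$ for all $p$. Moreover $P_p=1$ if $p|k$, and $P_p\geq1-C/p$ otherwise by Lemma \ref{orbit}. So the average is $\gg\kappa^3(\log x)^{-C}\gg_\epsilon x^{-\epsilon}$.

Only $O(X)$ Gaussian integers with $|z|\leq X$ and $\Lambda(z)\neq0$ have a norm that is not prime. They contribute $\lap x^{3/2}$ to \eqref{formula}. The theorem follows with $\delta_0$ a small multiple of $\eta$.
\end{proof}
If there is no exceptional zero, then $w=1+O(e^{-c/\eta})$, and \eqref{formula} is an asymptotic formula up to this relative error.

\section{Conclusion}\label{s7}
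\begin{proof}[Proof of Theorem \ref{general}]
Take $\delta=\delta_0/3$, where we may assume $\delta_0<1/10$. Let $l$ be admissible for $n$, with local solutions $k^{(p)}$, and put $m=n-|l|^2$. Let $k\in\Z^t$ have $|k|^2=m$. By Lemma \ref{orbit} and the remark after it, $(k,l)$ has no obstruction at $2$. It has none at an odd $p$ provided that $p$ divides both or neither of $k$ and $k^{(p)}$.

For the first part, let $b$ be the product of those $p\in\{3,5\}$ that divide $k^{(p)}$, and write $m=4^ab^2m'$ with $4\nmid m'$. Solubility in $\Z_2$ implies $m'\not\equiv7(8)$. By the theorems of Gauss and Siegel there are $\gg_\epsilon m'^{1/2-\epsilon}$ primitive $k'\in\Z^3$ with $|k'|^2=m'$. Each $k=2^abk'$ is unobstructed, the primes $p\geq7$ being covered by Lemma \ref{orbit}.

Only $\lap x^{3/2-2\delta}$ triples $l$ have $m'\leq x^{1-2\delta}$. Hence $\Omega$ has $\gg x^{2-2\delta-\epsilon}$ unobstructed elements, and Theorem \ref{MT} applies.

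For the second part, $m$ is a sum of two squares locally and so globally. If $p\equiv3(4)$, then $p$ divides a solution if and only if it divides $m$. If $p=\varpi\overline\varpi\equiv1(4)$ and $p^a\|m$, choose the $p$-part of $k_1+ik_2$ to be $\varpi^{a-1}\overline\varpi$ when $p|k^{(p)}$, and $\varpi^a$ otherwise. Thus each admissible pair gives an unobstructed solution. Let $\mathcal X$ be the set of exceptional $n$. If $|\mathcal X|>x^{1-\delta}$, then Theorem \ref{MT} with $\cE=\mathcal X\times\cB_1$ and $\cB=\cB_2$ gives a contradiction.
\end{proof}

In the remaining two proofs we use that every nonzero class modulo $5$ is $k^2+l^2$ with $l\not\equiv0$ and $k\in\{0,l\}$.

\begin{proof}[Proof of Theorem \ref{ternary}]
Let $5<l_1,l_2\leq X/2$ be primes. We claim that there is a reduced class modulo $80$ in which every prime $5<l_3\leq X/2$ completes an admissible triple. Put $m=x-|l|^2>0$.

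At $p\geq7$ we use the count in Lemma \ref{orbit} and Hensel's Lemma. At $p=3$ any solution of $|k|^2=m$ will do. At $p=5$ take $k_1\equiv l_1$, and take $k_2\in\{0,l_2\}$ such that the first two summands do not add up to $x$. Then choose $k_3$ and $l_3$ modulo $5$ to make up the difference, and lift $k_1$. At $p=2$ we can choose $l_3$ modulo $16$ such that $m\equiv4$ or $8\ (32)$. Then $m$ is a sum of three even squares. This proves the claim.

Let $\cE$ be the set of pairs for which the theorem fails. If $|\cE|>x^{1-\delta}$, then $\cE\times\cB$ contains $\gg x^{3/2-2\delta}$ admissible triples. For small $\delta$ this contradicts Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
It suffices to treat $n\equiv2(4)$ in $(2x/3,x]$ lying in a fixed class modulo $5$. Choose $b_1\not\equiv0$ with $2b_1^2\not\equiv n\ (5)$. Then choose $b_2\not\equiv0$ such that $n-2b_1^2$ is $b_2^2$ or $2b_2^2$ modulo $5$. Let $\cB_j$ be the set of primes $X/4<l\leq X/2$ with $l\equiv b_j(5)$.

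By Lemma \ref{orbit}, every solution of $n=|k|^2+|l|^2$ with $l_j\in\cB_j$ is unobstructed, unless some $l_j$ divides $k$. The latter happens for $O(x)$ pairs $(k,l)$ in total. We will show that
\begin{align}\label{greaves}
N(n):=\sum_{l_j\in\cB_j}r_2(n-l_1^2-l_2^2)\gg x(\log x)^{-C}
\end{align}
for all but $O(xR^{-1/2})$ of our $n$. Let $\mathcal X$ be the set of those $n$ that are not sums of two Fouvry-Iwaniec primes. Given \eqref{greaves}, Theorem \ref{MT} with $\cE=\mathcal X\times\cB_1$ and $\cB=\cB_2$ implies $|\mathcal X|\ll x^{1-\delta}$. Without the conditions modulo $5$, the sum in \eqref{greaves} was studied by Greaves \cite{Grv}. We give a short proof of the version we need.

Let $G(q,a)=\sum_{k(q)}e(ak^2/q)$, so that $|G(q,a)|^2\leq2q$ for $(a,q)=1$, and put
\[
\mathfrak S(m)=\sum_{q\leq R}\sum_{a(q)^*}q^{-2}G(q,a)^2e(-am/q).
\]
We apply the first part of Lemma \ref{regular} if $\h(\theta)>R^5$ and the second part otherwise, and we sum the geometric series coming from $\mathfrak S$. This shows
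\[
\sum_{m\leq x}(r_2(m)-\pi\mathfrak S(m))e(\theta m)\lap x/R
\]
uniformly in $\theta$. With $T_j(\theta)=\sum_{l\in\cB_j}e(\theta l^2)$ we have $\|T_1T_2\|_2^2\lap x$. By Parseval's identity it follows that, for all but $O(xR^{-1/2})$ values of $n$,
\[
N(n)=\pi\sum_{q\leq R}\sum_{a(q)^*}\frac{G(q,a)^2}{q^2}T_1(a/q)T_2(a/q)e(-an/q)+O(xR^{-1/2}).
\]

Let $T_j^0(a/q)$ be the value that $T_j(a/q)$ would have if $\cB_j$ were exactly equidistributed among the reduced classes modulo $5q$ above $b_j$. Let $E(q)$ be the largest error in any of these classes. Each residue modulo $q$ is the square of $O(\tau(q))$ such classes, so by orthogonality
\[
\sum_{a(q)}|(T_j-T_j^0)(a/q)|^2\ll(q\tau(q)E(q))^2,\qquad\sum_{a(q)}\bigl(|T_j(a/q)|^2+|T_j^0(a/q)|^2\bigr)\ll\tau(q)^2x.
\]
Replacing $T_j$ by $T_j^0$ therefore costs $O(X\sum_{q\leq R}\tau(q)^2E(q))$. By the Bombieri-Vinogradov Theorem this is $O_A(x(\log x)^{-A})$.

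The new main term is $\pi|\cB_1||\cB_2|\sum_{q\leq R}\mathfrak a(q)$, where $\mathfrak a$ is multiplicative and vanishes on multiples of $16$ and of odd prime squares. Its Euler factor at $2$ is eight times the proportion of $k_1,k_2$ with $k_1^2+k_2^2\equiv n-2\ (8)$, and so equals $1$. For odd $p$ we have $\mathfrak a(p)=\chi(p)(\varrho_p-1/p)$, where $\varrho_p$ is the proportion of permitted pairs of classes with $l_1^2+l_2^2\equiv n\ (p)$. Thus
\[
1+\mathfrak a(p)\geq1/p,\qquad\mathfrak a(p)\ll(n,p)/p^2.
\]
The complete series is $\gg(\log x)^{-C}$, and its tail beyond $R$ is $\lap1/R$. This proves \eqref{greaves} and the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.
\bibitem{Bo} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18, 2nd ed., 1987.
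\bibitem{BTZ} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of Rankin-Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022), 1471--1541.
\bibitem{BPP} R. Br\"unner, A. Perelli and J. Pintz, \emph{The exceptional set for the sum of a prime and a square}, Acta Math. Hungar. 53 (1989), 347--365.
\bibitem{FI} \'E. Fouvry and H. Iwaniec, \emph{Gaussian primes}, Acta Arith. 79 (1997), 249--287.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem{Grv} G. Greaves, \emph{On the representation of a number in the form $x^2+y^2+p^2+q^2$ where $p,q$ are odd primes}, Acta Arith. 29 (1976), 257--274.
\bibitem{Gre} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024), 1121--1201.
\bibitem{GS} B. Green and M. Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.
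\bibitem{Gri} L. Grimmelt, \emph{Vinogradov's theorem with Fouvry-Iwaniec primes}, Algebra Number Theory 16 (2022), 1705--1776.
\bibitem{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.
\bibitem{GT} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with almost twin primes}, arXiv:2207.08805.
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.
\bibitem{Me} J. Merikoski, \emph{On Gaussian primes in sparse sets}, Compos. Math. 161 (2025); arXiv:2302.11331.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. 27 (1975), 353--370.
\bibitem{Va} R. C. Vaughan, \emph{The Hardy-Littlewood method}, 2nd ed., Cambridge University Press, 1997.
\end{thebibliography}
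\end{document}
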